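\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\eps{\varepsilon}
\def\dcs{\dim_{\rm CS}}

\begin{document}

\begin{frontmatter}
\title{Travelling salesmen and common hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact sets of parameters on which the multi-dimensional Costakis-Sambarino criterion is valid, and we give a sharp integral test for recognizing them. For products of weighted shifts indexed by an arbitrary self-similar set or by a Bedford-McMullen carpet, this yields the exact range of exponents that allow a common hypercyclic vector, endpoint included. In general the threshold is not given by the Hausdorff dimension.
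\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Common hypercyclic vectors and the Costakis-Sambarino conditions}

Let $X$ be a separable $F$-space with $F$-norm $\|\cdot\|$. A vector $u$ is \emph{universal} for a sequence $(T_n)$ of operators on $X$ if $\{T_nu:n\geq0\}$ is dense. It is \emph{hypercyclic} for $T$ if it is universal for $(T^n)$. Baire's theorem provides a vector that is hypercyclic for countably many hypercyclic operators at once. For uncountable families, the answer depends on the geometry of the set of parameters.

Throughout, $(\Lambda,\varrho)$ is a compact metric space. A family of operators $\{T_{n,\lambda}:n\geq0,\lambda\in\Lambda\}$, with $T_{0,\lambda}=Id$, is \emph{continuous} if each map $(\lambda,u)\mapsto T_{n,\lambda}u$ is continuous. Let $F:\NN\to(0,+\infty)$ be non-decreasing. The family satisfies the \emph{CS-conditions with rate $F$} if there are $D>0$, a dense set $\D\subset X$ and maps $S_{n,\lambda}:\D\to\D$ with $T_{n,\lambda}S_{n,\lambda}=Id$ such that every $u\in\D$ has the following two properties.
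\begin{enumerate}[label={\upshape(CS\arabic*)},leftmargin=3.5em]
\item\label{CS1} For some $\kappa\in\NN$ and some summable positive sequence $(c_k)$,
\[\|T_{n+k,\lambda}S_{n,\mu}u\|\leq c_k\quad\text{and}\quad\|T_{n,\lambda}S_{n+k,\mu}u\|\leq c_k\]
whenever $n\geq0$, $k\geq\kappa$ and $\varrho(\lambda,\mu)\leq DF(k)/F(n+k)$.
\item\label{CS2} For each $\eta>0$ there is $\tau>0$ such that $\|T_{n,\lambda}S_{n,\mu}u-u\|\leq\eta$ whenever $n\geq1$ and $\varrho(\lambda,\mu)\leq\tau/F(n)$.
\end{enumerate}
Given $\gamma>0$, we say that \emph{the $\gamma$-criterion holds on $\Lambda$} if every continuous family indexed by $\Lambda$ that satisfies these conditions with rate $n^{1/\gamma}$ has a dense $G_\delta$ set of common universal vectors.

The standard example, for $\Lambda\subset(0,+\infty)^d$, is the product of weighted backward shifts
\begin{equation}\label{eq:W}
W_\lambda=B_{w(\lambda(1))}\times\cdots\times B_{w(\lambda(d))},\qquad w_1(x)\cdots w_n(x)=\exp(xF(n)),
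\end{equation}
acting on $c_0^d$ or $\ell_p^d$, $1\leq p<+\infty$. When $F(n)=n^\alpha$ with $\alpha\in(0,1]$, we call these the \emph{shifts of exponent $\alpha$}. The case $\alpha=1$ gives products of the Rolewicz operators $e^xB$.

\subsection{Earlier work and main results}

Abakumov and Gordon \cite{AG} proved that $(e^xB)_{x>0}$ has a common hypercyclic vector, and Costakis and Sambarino \cite{CS} found a general criterion for families indexed by an interval. An example of Borichev, reported in \cite{AG}, shows that a second parameter can destroy the conclusion. Bayart, Costa and Menet \cite{BCM} proved that a common hypercyclic vector for the shifts of exponent $\alpha$ forces $\alpha\dim_\H\Lambda\leq1$. They obtained a multi-dimensional criterion below a critical exponent, and they asked whether $\alpha\dim_\H\Lambda<1$ is sufficient.

The critical exponent was reached by Costa \cite[Theorem 2.1]{Costa}: the $\gamma$-criterion holds on $\Lambda\subset\RR^d$ if $\Lambda$ has \emph{homogeneously ordered box dimension at most $\gamma$}. This hypothesis asks for nested coverings by $r^m$ sets of diameter $O(r^{-m/\gamma})$, in which consecutive sets meet. It includes $1/\gamma$-H\"older curves and hence, by a theorem of Remes (see \cite{BV}), connected self-similar sets of dimension $\gamma$ with the open set condition. The four-corner Cantor set and the graph of the Takagi function were left open. More recently, Costa, Ernst, Mestiri and Mouze \cite{CEMM} proved a one-parameter criterion for all rates with $\sum1/F(n)=+\infty$, together with non-existence results.

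We determine all the sets on which the $\gamma$-criterion holds. The relevant quantity is the time a traveller needs to pass near every point of a set.

\begin{definition}\label{def:thin}
Fix $\gamma>0$. An \emph{$r$-clock} on $E\subset\Lambda$ is a function $\theta:E\to\RR$ such that
\[\varrho(x,y)>r\implies\varrho(x,y)^\gamma\leq|\theta(x)-\theta(y)|.\]
We write $L_\gamma(E,r)$ for the infimum of the $\ell\geq0$ such that $E$ has an $r$-clock with values in $[0,\ell]$. We call $\Lambda$ \emph{$\gamma$-thin} if, for every $\eps>0$, it is a finite union of (possibly empty) sets $K_1,K_2,\dots$ with
\[L_\gamma(K_m,\eps2^{-m/\gamma})\leq\eps\quad\text{for all }m.\]
\end{definition}

In $\RR^d$, up to constant factors in $r$ and in the value, $L_1(E,r)$ is the length of a shortest curve passing within $r$ of each point of $E$. For $\gamma>1$ the same is true with H\"older curves (Section \ref{sec:curves}). The quantity $L_\gamma$ is a finite-resolution version of one used by Balka and Keleti \cite{BK} to describe H\"older images of subsets of the line.

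\begin{theorem}\label{thm:char}
Let $\Lambda$ be a compact metric space and $\gamma>0$. The following are equivalent.
\begin{enumerate}[(a)]
\item The $\gamma$-criterion holds on $\Lambda$.
\item Every continuous family $(T_\lambda)_{\lambda\in\Lambda}$ on a separable Banach space whose iterates satisfy the CS-conditions with rate $n^{1/\gamma}$ has a common hypercyclic vector.
\item $\Lambda$ is $\gamma$-thin.
\end{enumerate}
\end{theorem}

Thinness involves a choice of pieces at many scales. The next result removes that choice. Let $\N(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$.

\begin{theorem}\label{thm:test}
The $\gamma$-criterion holds on every compact metric space $\Lambda$ such that
\begin{equation}\label{eq:test}
\int_0^1\frac{dr}{r\,(1+L_\gamma(\Lambda,r))}=+\infty.
\end{equation}
In particular, it holds whenever $\N(\Lambda,r)=O\big(r^{-\gamma}\log\log\frac1r\big)$. If $1\leq\gamma<d$ and $\beta>1$, it fails on some compact $\Lambda\subset\RR^d$ with $\N(\Lambda,r)\asymp r^{-\gamma}(\log\log\frac1r)^\beta$.
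\end{theorem}

Costa's hypothesis implies $\N(\Lambda,r)=O(r^{-\gamma})$, so Theorem \ref{thm:test} contains his theorem and needs no homogeneity, ordering or connectedness. For a large class of Cantor dusts, \eqref{eq:test} is also necessary (Theorem \ref{thm:dust}).

Put $\dcs\Lambda=\inf\{\gamma:\Lambda\text{ is $\gamma$-thin}\}$. This number lies between the Hausdorff and packing dimensions, and it is the threshold for the shifts.

\begin{theorem}\label{thm:shifts}
Consider the shifts of exponent $\alpha\in(0,1]$ indexed by a compact set $\Lambda\subset(0,+\infty)^d$.
\begin{enumerate}[(1)]
\item They have a common hypercyclic vector if $\alpha\dcs\Lambda<1$, and none if $\alpha\dcs\Lambda>1$.
\item Let $\Lambda$ be any self-similar set, with arbitrary ratios and overlaps, or a Bedford-McMullen carpet. They have a common hypercyclic vector if and only if $\alpha\dim_B\Lambda\leq1$.
\item If $\alpha>1/d$, there is a compact $\Lambda$ with $\dim_\H\Lambda=0$ for which they have none.
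\end{enumerate}
\end{theorem}

Part (3) answers the question from \cite{BCM} in the negative. We also settle Problems 6.1, 6.2, 6.3 and 6.5 of \cite{Costa}, as well as Problem 6.6 for the weights \eqref{eq:W} with $F$ non-decreasing.

In Section \ref{sec:crit} we prove Theorem \ref{thm:char}, assuming a covering lemma. In Section \ref{sec:fractals} we estimate $L_\gamma$ for several classes of sets. Section \ref{sec:app} contains the applications. The covering lemma is proved in Section \ref{sec:cover}, and Section \ref{sec:open} lists what remains open.

\subsection{Notation}

We give $\RR^d$ the maximum norm and write $\lambda=(\lambda(1),\dots,\lambda(d))$. The symbols $\dim_\H$, $\dim_B$, $\underline{\dim}_B$ and $\dim_P$ denote the Hausdorff, box, lower box and packing dimensions; see \cite{FalBook}. We write $t^+=\max(t,0)$, and $|\P|$ is the number of cells of a partition $\P$. The letters $c,C$ denote positive constants that may change from line to line. The number $L_\gamma(E,r)$ is finite, non-decreasing in $E$ and non-increasing in $r$. In particular, subsets of thin sets are thin.

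\section{The CS-Criterion on thin sets}\label{sec:crit}

\subsection{Sufficiency}

We prove the criterion for general rates, since this requires little extra work.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and let $F$ be non-decreasing with $F(n)^\gamma\geq n$ for all $n$. Assume one of the following.
\begin{enumerate}[(i)]
\item $F(n)=n^{1/\gamma}$ and $\Lambda$ is $\gamma$-thin.
\item For every $\tau>0$,
\[\sum_{n\geq1}\frac{1}{F(n)^\gamma\big(1+L_\gamma(\Lambda,\tau/F(n))\big)}=+\infty.\]
\end{enumerate}
Then every continuous family indexed by $\Lambda$ that satisfies the CS-conditions with rate $F$ has a dense $G_\delta$ set of common universal vectors.
\end{theorem}

For $F(n)=n^{1/\gamma}$, the substitution $r=\tau t^{-1/\gamma}$ shows that (ii) is equivalent to \eqref{eq:test}. So Theorem \ref{thm:main} gives the first assertion of Theorem \ref{thm:test}, and also (c)$\Rightarrow$(a) in Theorem \ref{thm:char}.

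Given $F$ and $D$, a \emph{$(\tau,N)$-schedule} of $K\subset\Lambda$ consists of integers $N\leq n_1<\dots<n_q$ with $n_{j+1}-n_j\geq N$, and of non-empty sets $\Gamma_1,\dots,\Gamma_q$ with union $K$, such that
\begin{gather}
\diam\Gamma_j\leq\tau/F(n_j),\label{eq:S1}\\
\varrho(\lambda,\mu)\leq D\,\frac{F(n_l-n_j)}{F(n_l)}\qquad(j<l,\ \lambda\in\Gamma_j,\ \mu\in\Gamma_l).\label{eq:S2}
\end{gather}

\begin{lemma}\label{lem:key}
Under the hypotheses of Theorem \ref{thm:main}, let $D>0$ and let $K\subset\Lambda$ be non-empty with $\diam K\leq\min(1,16^{-1/\gamma}D)$. Then $K$ has a $(\tau,N)$-schedule for all $\tau>0$ and $N\in\NN$.
\end{lemma}

We prove this in Section \ref{sec:cover}. The passage from schedules to vectors is the Baire argument of \cite{CS,Costa}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Lambda$ as a finite union of compact sets $K$ as in Lemma \ref{lem:key}. For such a $K$ and a non-empty open $V\subset X$, put
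\[A(K,V)=\{u\in X:\ \forall\lambda\in K\ \exists n,\ T_{n,\lambda}u\in V\}.\]
This set is open, by compactness and continuity. The common universal vectors form a countable intersection of such sets, so it suffices to prove that $A(K,V)$ is dense.

Fix $u_0\in\D$ and $v\in V\cap\D$. Let $\eta>0$ be so small that the ball of radius $4\eta$ about $v$ lies in $V$. Take $\kappa$ and $(c_k)$ valid for both $u_0$ and $v$, and take $\tau$ from \ref{CS2} for $v$ and $\eta$. If $N\geq\kappa$ is large, a $(\tau,N)$-schedule of $K$ satisfies
\begin{equation}\label{eq:small}
\sum_jc_{n_j}<\eta\qquad\text{and}\qquad\sum_{j\neq i}c_{|n_j-n_i|}<2\eta\quad\text{for all }i.
\end{equation}
Choose $\lambda_j\in\Gamma_j$ and set $u=u_0+\sum_jS_{n_j,\lambda_j}v$. Applying \ref{CS1} with $n=0$ and equal parameters gives $\|u-u_0\|<\eta$, and also $\|T_{n_i,\lambda}u_0\|\leq c_{n_i}$ for all $\lambda$.

Let $\lambda\in\Gamma_i$. For $j\neq i$, \eqref{eq:S2} allows us to apply \ref{CS1} with $n=\min(n_i,n_j)$ and $k=|n_j-n_i|$. For $j=i$, \eqref{eq:S1} allows us to apply \ref{CS2}. Therefore
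\[\|T_{n_i,\lambda}u-v\|\leq c_{n_i}+\sum_{j\neq i}c_{|n_j-n_i|}+\eta<4\eta,\]
and $u\in A(K,V)$.
\end{proof}

The summability of $(c_k)$ was used only to obtain \eqref{eq:small}.

\subsection{Shifts with values in $C(Z)$}

Suppose that $F$ is non-decreasing and unbounded. Set $F(0)=0$ and assume that $H=\sup_n(F(n+1)-F(n))$ is finite. Let $Z$ be a compact metric space, and let $\lambda\mapsto\phi_\lambda$ be an $A$-Lipschitz map from $\Lambda$ to $C(Z)$ with $0<a\leq\phi_\lambda\leq b$. On the $c_0$-sum or the $\ell_p$-sum of copies of $C(Z)$ indexed by $k\geq0$, define
\begin{equation}\label{eq:T}
(T_\lambda u)_k=e^{(F(k+1)-F(k))\phi_\lambda}u_{k+1}.
\end{equation}
This is a continuous family on a separable Banach space. Up to isomorphism, \eqref{eq:W} is the case $Z=\{1,\dots,d\}$, $\phi_\lambda(i)=\lambda(i)$. The computations in the next lemma are those of \cite[Section 2]{BCM} and \cite[Section 4]{Costa}.

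\begin{lemma}\label{lem:shift}
\begin{enumerate}[(1)]
\item The iterates of \eqref{eq:T} satisfy \ref{CS2}, and they satisfy the inequalities in \ref{CS1} with $D=a/(2A)$ and $c_k=C_ue^{-aF(k)/2}$.
\item If \eqref{eq:T} has a common hypercyclic vector, then there are open sets $\Lambda_n\subset\Lambda$, $n\geq1$, such that every parameter lies in infinitely many of them and, pointwise on $Z$,
\begin{align}
|\phi_\lambda-\phi_\mu|&\leq2/F(n)&&(\lambda,\mu\in\Lambda_n),\label{eq:same}\\
\phi_\lambda-\phi_\mu&\leq bF(n'-n)/F(n')&&(\lambda\in\Lambda_n,\ \mu\in\Lambda_{n'},\ n<n').\label{eq:diff}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\D$ be the set of finitely supported sequences. Put $(S_{n,\mu}u)_{n+l}=e^{-(F(n+l)-F(l))\phi_\mu}u_l$ for $l\geq0$, with the first $n$ coordinates equal to zero. Let $u$ be supported in $\{0,\dots,J\}$. Then $T_\lambda^{n+k}S_{n,\mu}u=0$ for $k>J$. The non-zero coordinates of $T^n_\lambda S_{n+k,\mu}u$ are
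\[\exp\big(F(n+k+l)(\phi_\lambda-\phi_\mu)-F(k+l)\phi_\lambda+F(l)\phi_\mu\big)u_l,\qquad l\leq J.\]
If $\varrho(\lambda,\mu)\leq DF(k)/F(n+k)$, the exponent is at most $-aF(k)/2+2bHJ$. If $k=0$ and $\varrho(\lambda,\mu)\leq\tau/F(n)$, its modulus is at most $A\tau(1+HJ/F(1))$. This proves (1).

(2) Let $u$ be a common hypercyclic vector, let $v=(\mathbf 1,0,0,\dots)$, and put $\Lambda_n=\{\lambda:\|T^n_\lambda u-v\|<1/2\}$. A dense orbit enters this ball infinitely often. For $\lambda\in\Lambda_n$, coordinate $0$ gives $1/2<e^{F(n)\phi_\lambda}|u_n|<3/2$, and \eqref{eq:same} follows. If also $\mu\in\Lambda_{n'}$ with $n'>n$, coordinate $n'-n$ of $T^n_\lambda u$ gives
\[e^{(F(n')-F(n'-n))\phi_\lambda}|u_{n'}|<1/2<e^{F(n')\phi_\mu}|u_{n'}|,\]
and \eqref{eq:diff} follows.
\end{proof}

In the situation of (2), we write
\[E_m=\bigcup_{2^m\leq n<2^{m+1}}\Lambda_n.\]
For $\lambda\in E_m$, we fix $n_m(\lambda)\in[2^m,2^{m+1})$ with $\lambda\in\Lambda_{n_m(\lambda)}$. By compactness, for each $M$, finitely many of the sets $E_m$ with $m\geq M$ cover $\Lambda$.

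\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We have proved (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is immediate. Assume (b). If $\gamma<1$, then $\varrho^\gamma$ is a metric, and replacing $(\varrho,\gamma)$ by $(\varrho^\gamma,1)$ changes neither (b) nor (c). So we may suppose that $\gamma\geq1$.

Let $\eps\in(0,1)$ and $\delta=\eps/2$. Consider \eqref{eq:T} with $F(n)=n^{1/\gamma}$, $Z=\Lambda$ and
\[\phi_\lambda(z)=1+\min\big(1,\varrho(\lambda,z)/\delta\big).\]
By Lemma \ref{lem:shift}(1) and (b), this family has a common hypercyclic vector.

Write $\Lambda=K^1\cup\dots\cup K^s$ with $\diam K^i\leq\delta$. For $\lambda,\mu\in K^i$, we have $\phi_\lambda(\mu)-\phi_\mu(\mu)=\varrho(\lambda,\mu)/\delta$. Suppose that $\lambda,\mu\in E_m\cap K^i$ and $\varrho(\lambda,\mu)>\eps2^{-m/\gamma}$. Then \eqref{eq:same} shows that $n_m(\lambda)\neq n_m(\mu)$, and \eqref{eq:diff} with $b=2$ gives
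\[\varrho(\lambda,\mu)^\gamma\leq\eps^\gamma2^{-m}|n_m(\lambda)-n_m(\mu)|.\]
Thus $\eps^\gamma(2^{-m}n_m-1)$ is an $\eps2^{-m/\gamma}$-clock on $E_m\cap K^i$ with values in $[0,\eps]$.

Choose $1=M_0<M_1<\dots<M_s$ such that the sets $E_m$ with $M_{i-1}\leq m<M_i$ cover $\Lambda$, for each $i$. Put $K_m=E_m\cap K^i$ for these $m$. The sets $K_m$ are as required in Definition \ref{def:thin}.
\end{proof}

\section{Some fractals and their travelling times}\label{sec:fractals}

\subsection{Curves}\label{sec:curves}

Let $E\subset\RR^d$ and $\gamma\geq1$. Suppose that $f:[0,\ell]\to\RR^d$ satisfies $\|f(s)-f(t)\|\leq|s-t|^{1/\gamma}$ and that each $x\in E$ is within $r$ of some point $f(t(x))$. Then $2^\gamma t$ is a $4r$-clock, so $L_\gamma(E,4r)\leq2^\gamma\ell$. Conversely, from an $r$-clock $\theta:E\to[0,\ell]$ one obtains such a curve, whose $i$-th coordinate is $t\mapsto\inf_{x\in E}\big(x(i)+|t-\theta(x)|^{1/\gamma}\big)$. In particular, $L_\gamma(\Lambda,\cdot)$ is bounded when $\Lambda$ is a $1/\gamma$-H\"older curve.

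The test \eqref{eq:test} leaves room for a logarithm. Let $\Lambda=f([0,1])$, where
\begin{equation}\label{eq:loghold}
\|f(s)-f(t)\|^\gamma\leq C|s-t|\log\frac e{|s-t|}.
\end{equation}
If $\|f(s)-f(t)\|>r$, with $r\leq1$, then $|s-t|\geq cr^{2\gamma}$. So the parameter of the curve, multiplied by $C\log(e/r)$, is an $r$-clock. Hence $L_\gamma(\Lambda,r)=O(\log(e/r))$, and \eqref{eq:test} holds.

The Takagi function $\sum_{k\geq0}2^{-k}\dist(2^kt,\mathbb Z)$ has modulus of continuity at most $\sum_k\min(h,2^{-k})=O(h\log(e/h))$. Its graph therefore satisfies \eqref{eq:loghold} with $\gamma=1$.

\subsection{Covering numbers}

The following estimate is a truncated form of the bound of Balka and Keleti \cite{BK}. It is proved in Section \ref{sec:order}.

\begin{lemma}\label{lem:box}
If $j_0,k\in\mathbb Z$ and $\diam E\leq2^{-j_0}$, then
\[L_\gamma(E,2^{3-k})\leq2\cdot16^\gamma\sum_{j_0<j\leq k}2^{-j\gamma}\N(E,2^{-j}).\]
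\end{lemma}

If $\N(\Lambda,r)=O(r^{-\gamma}\log\log\frac1r)$, this gives $L_\gamma(\Lambda,2^{-k})=O(k\log k)$, so \eqref{eq:test} holds. This proves the second assertion of Theorem \ref{thm:test}.

By Baire's theorem, the $\gamma$-criterion holds on $\Lambda$ as soon as it holds on countably many compact subsets covering $\Lambda$. A set of finite $\gamma$-dimensional packing premeasure satisfies $\N(\cdot,r)=O(r^{-\gamma})$, and so does its closure. Therefore \emph{the $\gamma$-criterion holds on every compact set of $\sigma$-finite $\gamma$-dimensional packing measure}. In particular, $\dcs\leq\dim_P$.

In the other direction, cutting the range of a clock into intervals of length $r^\gamma$ gives $\N(E,r)\leq1+r^{-\gamma}L_\gamma(E,r)$. So a $\gamma$-thin set has $\H^s$-measure zero for all $s>\gamma$, and $\dim_\H\leq\dcs$.

\subsection{Self-similar sets and carpets}\label{sec:ss}

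Let $\Lambda$ be the attractor of finitely many contracting similarities, with no separation condition. Falconer \cite{Fal} proved that $s=\dim_B\Lambda$ exists and equals $\dim_\H\Lambda$. His argument also gives $\N(\Lambda,r)=O(r^{-s})$, as we now recall.

Let $P(r)$ be the largest size of a subset of $\Lambda$ with mutual distances at least $r$. There is $c\in(0,1/3]$ such that, for $x\in\Lambda$ and $r\leq1$, the set $\Lambda\cap B(x,r/3)$ contains a similar copy of $\Lambda$ of ratio at least $cr$. Hence $P(crt)\geq P(r)P(t)$ for $r,t\leq1$, and so $P((cr)^k)\geq P(r)^k$. Letting $k\to\infty$ gives $P(r)\leq(cr)^{-s}$.

To construct a Bedford-McMullen carpet, divide a square into $g$ columns and $h$ rows, with $g>h\geq2$. Keep $t$ of the rectangles, lying in exactly $t'$ rows, and iterate affinely. If the non-empty rows contain $t_1,\dots,t_{t'}$ rectangles, then by \cite{Bed,McM}
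\[\dim_B\Lambda=\log_ht'+\log_g\frac t{t'},\qquad\dim_\H\Lambda=\log_h\sum_it_i^{\log h/\log g}.\]
The carpet is covered by $t^l(t')^{k-l}$ rectangles of size $g^{-l}\times h^{-k}$ relative to the initial square, where $l=\lfloor k\log h/\log g\rfloor$. So again $\N(\Lambda,r)=O(r^{-\dim_B\Lambda})$.

\subsection{Cantor dusts}\label{sec:dust}

Fix $\omega<1/2$ and positive numbers $s_k$ with $s_k\leq\omega s_{k-1}$. Start from an interval of length $s_0$ in $(0,+\infty)$. In each interval of generation $k-1$, keep the two end intervals of length $s_k$. Let $\mathcal C$ be the limit set. The \emph{Cantor dust} $\Lambda=\mathcal C^d$ is covered by $2^{dk}$ cubes of generation $k$. Put
\[\sigma_k=\sum_{j=1}^k2^{dj}s_{j-1}^\gamma.\]

Order the cubes of each generation lexicographically according to their ancestry. Let $\nu_j(x)\in\{0,\dots,2^{dj}-1\}$ be the rank of the cube of generation $j$ that contains $x$. If $\|x-y\|>s_k$, then $x$ and $y$ are first separated at some generation $j\leq k$, and $\|x-y\|\leq s_{j-1}$. The non-zero differences $\nu_i(x)-\nu_i(y)$ all have the same sign. So $\sum_{j\leq k}s_{j-1}^\gamma\nu_j$ is an $s_k$-clock, and $L_\gamma(\Lambda,s_k)\leq\sigma_k$. It follows that \eqref{eq:test} holds whenever
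\begin{equation}\label{eq:dust}
\sum_{k\geq1}\frac{\log(s_{k-1}/s_k)}{\sigma_k}=+\infty.
\end{equation}

\section{Applications}\label{sec:app}

In Sections \ref{sec:obs} and \ref{sec:sharp}, $\Lambda\subset(0,+\infty)^d$ is compact, $(W_\lambda)$ are the shifts of exponent $\alpha\in(0,1]$, and $\gamma=1/\alpha$. By Lemma \ref{lem:shift}(1), they have a dense $G_\delta$ set of common hypercyclic vectors if $\Lambda$ is $\gamma$-thin. For instance, $(e^xB\times e^yB)$ has such a set when $(x,y)$ runs over a translate of the Takagi graph. This answers \cite[Problem 6.5]{Costa}.

\subsection{The critical exponent}\label{sec:obs}

\begin{lemma}\label{lem:obs}
Suppose that $(W_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector, and let $b=\max_{\lambda\in\Lambda}\|\lambda\|$.
\begin{enumerate}[(1)]
\item Any $q$ points of $E_m$ with mutual distances greater than $2\cdot2^{-m\alpha}$ can be numbered $\lambda_1,\dots,\lambda_q$ so that, for each coordinate $i$,
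\[\sum_{t<q}\big((\lambda_t(i)-\lambda_{t+1}(i))^+\big)^\gamma\leq b^\gamma.\]
\item $\N(E_m,r)\leq Cr^{-\gamma}$ for $4\cdot2^{-m\alpha}\leq r\leq1$, with $C$ independent of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:same}, the points have distinct times $n_m$. Number them in order of time. By \eqref{eq:diff}, the $t$-th term of the sum is at most $b^\gamma2^{-m}(n_m(\lambda_{t+1})-n_m(\lambda_t))$. This proves (1).

For (2), take a maximal subset of $E_m$ with mutual distances greater than $r/2$. Its size $q$ is at least $\N(E_m,r)$. In each coordinate, the total increase along the sequence exceeds the total decrease by at most $b$. By (1) and H\"older's inequality,
\[(q-1)\frac r2\leq\sum_{i}\sum_{t<q}|\lambda_{t+1}(i)-\lambda_t(i)|\leq db+2db\,q^{1-\alpha}.\]
Hence $q\leq Cr^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}(1)]
On a set of diameter at most $1$, a clock for one exponent is a clock for all larger exponents. The sets $K_m$ in Definition \ref{def:thin} have diameter at most $1$ when $\eps$ is small. So thinness passes to larger exponents, and $\dcs\Lambda<\gamma$ implies that $\Lambda$ is $\gamma$-thin.

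Conversely, suppose that there is a common hypercyclic vector. Fix $\gamma'>\gamma$ and $\eps>0$. Split $\Lambda$ into finitely many sets $K^i$ of diameter at most $2^{-j_0}$, with $j_0\geq0$. Lemmas \ref{lem:box} and \ref{lem:obs}(2), with $k=\lfloor m\alpha\rfloor-2$, give
\[L_{\gamma'}(E_m\cap K^i,64\cdot2^{-m\alpha})\leq C\sum_{j>j_0}2^{-j(\gamma'-\gamma)}\leq\eps\]
if $j_0$ is large. For large $m$, we have $64\cdot2^{-m\alpha}\leq\eps2^{-m/\gamma'}$. Cover the sets $K^i$ using disjoint ranges of large $m$, as in the proof of Theorem \ref{thm:char}. This shows that $\Lambda$ is $\gamma'$-thin. Hence $\dcs\Lambda\leq\gamma$.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $\Lambda$ be the attractor of finitely many invertible affine contractions. If $\underline{\dim}_B\Lambda>\gamma$, then $(W_\lambda)_{\lambda\in\Lambda}$ has no common hypercyclic vector.
\end{proposition}

\begin{proof}
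Suppose that it has one, and fix $\gamma<s'<s<\underline{\dim}_B\Lambda$. Composing $O(\log(2/r))$ of the contractions, we find $c,A>0$ with the following property. For $x\in\Lambda$ and $r\leq1$, the set $\Lambda\cap B(x,r/2)$ contains an image $\psi(\Lambda)$, where $\|\psi(y)-\psi(z)\|\geq cr^A\|y-z\|$.

For small $t$, the set $\Lambda$ contains at least $t^{-s}$ points with mutual distances at least $t$. Choose $Q\geq2$ with $(Q-A)s>Qs'$. Then, for all small $r$ and all $x\in\Lambda$, the set $\Lambda\cap B(x,r/2)$ contains at least $r^{-Qs'}$ points with mutual distances greater than $3r^Q$.

Fix a small $r_0$ and put $r_k=r_{k-1}^Q$. Let $m_k$ be the least integer $m$ with $4\cdot2^{-m\alpha}\leq r_k$. Then $m_{k+1}=O(\log(1/r_k))$. We construct nested closed balls $B_k$ of radius $r_k$ centred in $\Lambda$, starting from any such $B_0$.

The ball $B_{k-1}$ contains at least $r_k^{-s'}$ closed balls of radius $r_k$, centred in $\Lambda$, at mutual distances greater than $r_k$. By Lemma \ref{lem:obs}(2), the sets $E_m$ with $m_k\leq m<m_{k+1}$ together meet at most $Cm_{k+1}r_k^{-\gamma}$ of these balls. This is less than $r_k^{-s'}$ if $r_0$ is small enough. So we can take for $B_k$ a ball that meets none of those sets.

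The point common to all the $B_k$ lies in $\Lambda$, but in no $E_m$ with $m\geq m_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}(2)]
If $\dim_B\Lambda\leq\gamma$, then $\N(\Lambda,r)=O(r^{-\gamma})$ by Section \ref{sec:ss}, so the $\gamma$-criterion holds on $\Lambda$. Otherwise, Proposition \ref{prop:affine} applies.
\end{proof}

In particular, the criterion holds at the similarity dimension for all self-similar sets, whatever their ratios. This answers \cite[Problem 6.2]{Costa}. The planar Cantor dust of ratio $1/4$ has dimension $1$, so $(e^xB\times e^yB)$ has a common hypercyclic vector on it. This answers \cite[Problem 6.1]{Costa}.

\begin{example}
On a grid with $16$ columns and $4$ rows, keep eight rectangles in one row and one rectangle in another. The resulting carpet has
\[\dim_\H\Lambda=\log_4(1+\sqrt8)<1<\log_4\sqrt{18}=\dim_B\Lambda.\]
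So $(e^xB\times e^yB)_{(x,y)\in\Lambda}$ has no common hypercyclic vector, although $\dim_\H\Lambda<1$.
\end{example}

\subsection{Sharpness of the integral test}\label{sec:sharp}

\begin{theorem}\label{thm:dust}
Let $\Lambda$ be a Cantor dust as in Section \ref{sec:dust}. Then $(W_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector if and only if \eqref{eq:dust} holds. This is also equivalent to \eqref{eq:test}, and to the $\gamma$-thinness of $\Lambda$.
\end{theorem}

\begin{proof}
We already know that \eqref{eq:dust} implies \eqref{eq:test}, which implies thinness, which gives a common hypercyclic vector. Suppose now that such a vector exists. Let $\mathbf m$ be the probability measure on $\Lambda$ that gives mass $2^{-dj}$ to each cube of generation $j$.

For large $m$, let $k=k(m)$ be the largest integer with $(1-2\omega)s_{k-1}>2\cdot2^{-m\alpha}$. Distinct cubes of generation $k$ are at distance at least $(1-2\omega)s_{k-1}$. Pick one point of $E_m$ in each such cube that meets $E_m$, and number these points as in Lemma \ref{lem:obs}(1).

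For $x\in\mathcal C$, let $\iota_j(x)\in\{0,\dots,2^j-1\}$ be the rank, from left to right, of the interval of generation $j$ containing $x$. For $j\leq k$, let $N_j$ be the number of cubes of generation $j$ that meet $E_m$. Our sequence visits all of them. Comparing increases and decreases of the ranks, we get
\[N_j\leq1+d2^j+2\sum_{i,t}\big(\iota_j(\lambda_t(i))-\iota_j(\lambda_{t+1}(i))\big)^+.\]

Suppose that $x>y$ in $\mathcal C$ are first separated at generation $h$. Then $x-y\geq(1-2\omega)s_{h-1}$. Since $2\omega^\gamma\leq2\omega<1$,
\[\sum_js_{j-1}^\gamma\big(\iota_j(x)-\iota_j(y)\big)\leq s_{h-1}^\gamma\sum_{j\geq h}\omega^{\gamma(j-h)}2^{j-h+1}\leq C(x-y)^\gamma.\]
Also $\sum_j2^js_{j-1}^\gamma<+\infty$. Lemma \ref{lem:obs}(1) now gives $\sum_{j\leq k}s_{j-1}^\gamma N_j\leq C$. As $N_j\geq2^{dj}\mathbf m(E_m)$, we conclude that
\[\mathbf m(E_m)\leq C/\sigma_{k(m)}.\]
At most $C\log(s_{k-1}/s_k)$ integers $m$ satisfy $k(m)=k$. Every point lies in infinitely many $E_m$, so $\sum_m\mathbf m(E_m)=+\infty$ by the Borel-Cantelli lemma. Hence \eqref{eq:dust} holds.
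\end{proof}

\begin{example}
Let $1\leq\gamma<d$ and $\beta\geq0$, and take $s_k^\gamma=2^{-dk}(\log k)^\beta$ for large $k$. This is allowed because $s_k/s_{k-1}\to2^{-d/\gamma}<1/2$. Then
\[\N(\Lambda,r)\asymp r^{-\gamma}(\log\log\tfrac1r)^\beta\qquad\text{and}\qquad\sigma_k\asymp k(\log k)^\beta.\]
So the $\gamma$-criterion holds on $\Lambda$ exactly when $\beta\leq1$. This completes the proof of Theorem \ref{thm:test}.

These sets have box dimension $\gamma$. A compact subset of $\RR^d$ of upper box dimension less than $\gamma'$, where $\gamma'\geq1$, lies on a $1/\gamma'$-H\"older curve \cite{BK}. So they have homogeneously ordered box dimension at most $\gamma'$ for every $\gamma'\in(\gamma,d]$. Taking $\beta>1$ shows that Costa's theorem does not extend to the infimum of the admissible exponents. This answers \cite[Problem 6.3]{Costa} in the negative.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:shifts}(3)]
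Since $\gamma<d$, there is $\omega<1/2$ with $2^d\omega^\gamma>1$. Let $k_i=2^{3^i}$. Put $s_k=\omega e^{-k^2}s_{k-1}$ if $k$ is one of the $k_i$, and $s_k=\omega s_{k-1}$ otherwise. The coverings of generation $k_i$ show that $\dim_\H\Lambda=0$.

For $i$ large and $k_i\leq k<k_{i+1}$,
\[\sigma_k\geq2^{dk_i}s_{k_i-1}^\gamma\geq c(2^d\omega^\gamma)^{k_i}e^{-2\gamma k_{i-1}^2}\geq e^{ck_i}.\]
The sum of $\log(s_{k-1}/s_k)$ over these $k$ is $O(k_i^3)$. So the series in \eqref{eq:dust} converges, and Theorem \ref{thm:dust} applies.
\end{proof}

\subsection{Arbitrary rates}

In the next theorem, $F$ must be unbounded for the shifts to be hypercyclic, and it must have bounded increments for them to be continuous.

\begin{theorem}\label{thm:F}
Let $F$ be non-decreasing and unbounded, with bounded increments. Let $\gamma\geq1$ and let $\Lambda\subset(0,+\infty)^d$ be a $1/\gamma$-H\"older curve with $\H^\gamma(\Lambda)>0$. Then the family \eqref{eq:W} has a common hypercyclic vector if and only if $\sum_nF(n)^{-\gamma}=+\infty$.
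\end{theorem}

A cube is such a curve with $\gamma=d$, and the case $d=2$ is \cite[Problem 6.6]{Costa} for these weights. Necessity is Borichev's argument; see \cite[Section 3]{BCM} and \cite{CEMM}. For intervals, compare \cite{CEMM}.

\begin{proof}
If there is a common hypercyclic vector, then $\Lambda=\bigcup_{n\geq N}\Lambda_n$ for every $N$, and $\diam\Lambda_n\leq2/F(n)$. Since $\H^\gamma(\Lambda)>0$, the series diverges.

Conversely, assume that it diverges. Suppose first that $\inf_nF(n)^\gamma/n>0$. Then the sequence $(c_k)$ of Lemma \ref{lem:shift}(1) is summable, and $L_\gamma(\Lambda,\cdot)$ is bounded. So Theorem \ref{thm:main}(ii) applies, with a constant multiple of $F$ as the rate.

Suppose now that the infimum is $0$. There are infinitely many $n$ such that $F(k)\geq F(n)(k/n)^{1/\gamma}$ for all $k\leq n$, and $F(n)^\gamma/n\to0$ along them. Split $\Lambda$ into finitely many curves $K=f([0,1])$ with $\|f(s)-f(t)\|\leq G|s-t|^{1/\gamma}$, where $G=4^{-1/\gamma}D$. Given $\tau>0$ and a large $n$ as above, put
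\[q=\lceil(GF(n)/\tau)^\gamma\rceil,\quad h=\lfloor n/q\rfloor,\quad n_j=jh,\quad\Gamma_j=f\big([\tfrac{j-1}q,\tfrac jq]\big)\quad(1\leq j\leq q).\]
Then \eqref{eq:S1} holds, and $h\to\infty$ with $n$. For $1\leq i\leq q$,
\begin{equation}\label{eq:record}
F(ih)\geq F(n)\Big(\frac i{2q}\Big)^{1/\gamma}\geq\frac\tau G\Big(\frac i4\Big)^{1/\gamma}.
\end{equation}
For $j<l$, points of $\Gamma_j$ and $\Gamma_l$ are at distance at most
\[G\Big(\frac{2(l-j)}q\Big)^{1/\gamma}=D\Big(\frac{l-j}{2q}\Big)^{1/\gamma}.\]
So the first inequality in \eqref{eq:record} gives \eqref{eq:S2}. The second inequality, the bound $F(ih)\geq F(h)\to\infty$ and dominated convergence give $\sum_{i\leq q}e^{-aF(ih)/2}\to0$. We thus have schedules that satisfy \eqref{eq:small}, and the proof of Theorem \ref{thm:main} goes through.
\end{proof}

\section{Constructing the schedules}\label{sec:cover}

\subsection{The idea on the four-corner Cantor set}

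Take $\gamma=1$ and the Cantor dust of ratio $1/4$. At times $n$ comparable to $4^k$, one step of a schedule can handle a square of side comparable to $4^{-k}$. Condition \eqref{eq:S2} allows a journey of bounded length during this period. A tour of all the squares of generation $k$ has length about $k$, because the jumps of each generation contribute a fixed amount. So one period can serve a proportion of about $1/k$ of the set. Since $\sum1/k$ diverges, successive periods finish the job.

In general, two difficulties arise. The best tours at different scales may be unrelated. Moreover, serving a large total proportion need not cover every point, since the proportions are measured differently at each scale. The next two subsections deal with these difficulties.

\subsection{One order for all scales}\label{sec:order}

The following construction refines the lexicographic ordering of a tree of nets used in \cite{BK}.

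\begin{lemma}\label{lem:merge}
Let $\rho_0,\dots,\rho_J>0$ satisfy $\rho_j\leq\rho_{j-1}/2$, and let $\diam K\leq\rho_0$. Suppose that, for $1\leq j\leq J$, the set $K$ is partitioned into $M_j$ cells $A$, each with a $\rho_j$-clock $\theta_{j,A}:A\to[0,\rho_{j-1}^\gamma]$. Then there is a linear order on $K$ such that, for each $1\leq k\leq J$, there is a non-decreasing $8\rho_k$-clock on $K$ with values in
\[\Big[0,\ 2\cdot8^\gamma\sum_{j=1}^kM_j\rho_{j-1}^\gamma\Big].\]
\end{lemma}

\begin{proof}
The cells of the $j$-th partition have diameter at most $\rho_{j-1}$. Let $b_j:K\to K$ send each of them to one of its own points. Define $\pi_J=Id$ and $\pi_{j-1}=b_j\circ\pi_j$. Then $\varrho(x,\pi_jx)\leq\rho_j+\rho_{j+1}+\dots\leq2\rho_j$.

For $j\geq1$, choose a linear order $\prec_j$ on $K$ for which every $\theta_{j,A}$ is non-decreasing on $A$. Let $\prec_0$ be any linear order. Order $K$ lexicographically by $(\pi_0x,\dots,\pi_Jx)$, using $\prec_j$ in coordinate $j$.

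Since $\pi_{j-1}x$ determines $\pi_0x,\dots,\pi_{j-2}x$, the fibres of $\pi_{j-1}$ are intervals for this order. There are at most $M_j$ of them; number them $0,1,\dots$ in increasing order. On a given fibre, $\pi_j$ takes its values in a single cell $A$, and $\theta_{j,A}\circ\pi_j$ is non-decreasing. For $x$ in the fibre number $\nu$, put
\[\psi_j(x)=2\nu\rho_{j-1}^\gamma+\theta_{j,A}(\pi_jx).\]
Then $\psi_j$ is non-decreasing on $K$, with values in $[0,2M_j\rho_{j-1}^\gamma]$.

Suppose that $8\rho_j<\varrho(x,y)\leq8\rho_{j-1}$. If $x$ and $y$ lie in different fibres of $\pi_{j-1}$, then $|\psi_j(x)-\psi_j(y)|\geq\rho_{j-1}^\gamma\geq(\varrho(x,y)/8)^\gamma$. If they lie in the same fibre, then
\[\varrho(\pi_jx,\pi_jy)\geq\varrho(x,y)-4\rho_j>\varrho(x,y)/2>\rho_j,\]
so $|\psi_j(x)-\psi_j(y)|\geq(\varrho(x,y)/2)^\gamma$.

Every distance greater than $8\rho_k$ lies in one of these ranges, with $j\leq k$. As all the $\psi_j$ are non-decreasing, $8^\gamma(\psi_1+\dots+\psi_k)$ is the required clock.
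\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
The case $k\leq j_0$ is trivial. Otherwise, apply Lemma \ref{lem:merge} with $\rho_j=2^{-j_0-j}$, with partitions into $\N(E,\rho_j)$ cells of diameter at most $\rho_j$, and with $\theta_{j,A}=0$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\diam K\leq1$, let $R\subset(0,+\infty)$ be finite, and put $C_\gamma=16\cdot8^\gamma$. There is a linear order on $K$ such that, for each $r\in R$, there is a non-decreasing $16r$-clock on $K$ with values in $[0,C_\gamma(1+L_\gamma(K,r))]$.
\end{lemma}

\begin{proof}
Choose $I\geq1$ with $2^{-I}\leq\min R$, and put $h(i)=1+L_\gamma(K,2^{-i})$. Group the integers $1,\dots,I$ according to the value of $\lfloor\log_2h(i)\rfloor$. Let $i_1<\dots<i_J$ be the largest elements of the groups. Set $\rho_0=1$ and $\rho_j=2^{-i_j}$.

Take a $\rho_j$-clock on $K$ with values in $[0,h(i_j)]$, and cut its range into intervals of length $\rho_{j-1}^\gamma$. This gives a partition as in Lemma \ref{lem:merge}, with $M_j\rho_{j-1}^\gamma\leq2h(i_j)$. We use the order given by that lemma.

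For $r>1/2$, the zero function works. For $r\leq1/2$, choose $i\in\{1,\dots,I\}$ with $r\leq2^{-i}<2r$, and let $i_k$ be in the same group as $i$. Then $8\rho_k\leq16r$. The integers $\lfloor\log_2h(i_j)\rfloor$ are distinct, so
\[\sum_{j\leq k}h(i_j)\leq4h(i)\leq4(1+L_\gamma(K,r)).\]
The $k$-th clock of Lemma \ref{lem:merge} is therefore as required.
\end{proof}

\subsection{Choosing one piece at each scale}

The next lemma can be read as a statement about the firefighter game on a tree. The role of the level sizes in that game is studied in \cite{CDEJ}.

\begin{lemma}\label{lem:nested}
Let $\P_1,\dots,\P_q$ be finite partitions of a non-empty set $E$, each refining the previous one. If $\sum_m1/|\P_m|\geq1$, then there are cells $P_m\in\P_m$ whose union is $E$.
\end{lemma}

\begin{proof}
We use induction on $q$. If $|\P_1|=1$, there is nothing to prove. Otherwise $q\geq2$; put $w=1/|\P_1|$. Choose $P\in\P_1$ uniformly at random, and let $Y_m\geq1$ be the number of cells of $\P_m$ outside $P$. Then $\mathbb EY_m=(1-w)|\P_m|$. By Jensen's inequality,
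\[\mathbb E\sum_{m\geq2}\frac1{Y_m}\geq\frac1{1-w}\sum_{m\geq2}\frac1{|\P_m|}\geq1.\]
So for some $P$, the induction hypothesis applies to the partitions of $E\setminus P$ induced by $\P_2,\dots,\P_q$.
\end{proof}

On an ordered set, we can dispense with nesting at the cost of a constant.

\begin{lemma}\label{lem:select}
Let $(\Q_m)$ be a finite family of partitions of a non-empty linearly ordered set $E$ into finitely many intervals. If $\sum_m1/|\Q_m|\geq16$, then there are cells $Q_m\in\Q_m$ whose union is $E$.
\end{lemma}

\begin{proof}
Collapsing each cell of the common refinement to a point, we may assume that $E$ is finite. A partition into intervals is then a set of \emph{cuts} between consecutive points. For $i\geq0$, let \emph{class $i$} consist of the $m$ with $2^{i-1}<|\Q_m|\leq2^i$, and let $t_i$ be its size. We ignore empty classes.

List the cuts of all members of class $i$ from left to right, with multiplicity. There are fewer than $t_i2^i$ of them. Keep every $(\lfloor t_i/2\rfloor+1)$-th entry, so that fewer than $2^{i+1}$ cuts are kept. An interval containing no kept cut contains at most $\lfloor t_i/2\rfloor$ entries of the list. It therefore lies in a single cell of $\Q_m$ for at least $\lceil t_i/2\rceil$ members $m$ of class $i$.

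Let $\P_i$ be the partition defined by the cuts kept from all classes $j\leq i$. These partitions are nested, and $|\P_i|\leq2^{i+2}$. Moreover,
\[\sum_i\frac{\lceil t_i/2\rceil}{|\P_i|}\geq\sum_i\frac{t_i}{2^{i+3}}\geq\frac1{16}\sum_m\frac1{|\Q_m|}\geq1.\]
Apply Lemma \ref{lem:nested} with $\P_i$ repeated $\lceil t_i/2\rceil$ times. We obtain a covering of $E$ that uses at most $\lceil t_i/2\rceil$ cells of each $\P_i$. Each of these cells lies in a cell of $\Q_m$ for at least $\lceil t_i/2\rceil$ members of class $i$. So we can assign distinct members to them, one after another. The cells for unassigned $m$ are chosen arbitrarily.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Put $r_m=1/F(2^{m+1})$, so that $2^mr_m^\gamma\leq1/2$. Call $m\geq3$ \emph{good} if $r_{m-3}^\gamma\leq16r_m^\gamma$.

\medskip
\noindent\textbf{Step 1.} \emph{For all $\eps\in(0,1]$ and $M\geq3$, there are a finite set $\mathcal M$ of good integers $m\geq M$ and sets $K_m$, $m\in\mathcal M$, with union $K$, such that}
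\begin{equation}\label{eq:pieces}
L_\gamma(K_m,\eps r_m)\leq\eps2^mr_m^\gamma.
\end{equation}

In case (i), every $m\geq3$ is good and $2^mr_m^\gamma=1/2$. Apply Definition \ref{def:thin} with $\eps\min(1/2,2^{-(M+1)/\gamma})$ in place of $\eps$, and shift the indices by $M$.

In case (ii), put
\[a_m=\frac{2^mr_m^\gamma}{1+L_\gamma(K,\eps r_m/16)}\leq\frac12.\]
The series in (ii) still diverges with $K$ in place of $\Lambda$, and its terms are non-increasing. By Cauchy condensation, $\sum a_m=+\infty$. If $m\geq3$ is not good, then $a_m\leq a_{m-3}/2$. Hence, for every $n\geq3$,
\[\frac12\sum_{m\leq n}a_m\leq a_0+a_1+a_2+\sum_{m\leq n,\ m\text{ good}}a_m.\]
So there is a finite set $\mathcal M$ of good $m\geq M$ with $\sum_{m\in\mathcal M}a_m\geq32C_\gamma/\eps$.

Apply Lemma \ref{lem:order} to the radii $\eps r_m/16$, $m\in\mathcal M$. It gives one linear order on $K$ and, for each $m\in\mathcal M$, a non-decreasing $\eps r_m$-clock $\Theta_m$ with values in $[0,C_\gamma2^mr_m^\gamma/a_m]$. The level sets of $\lfloor\Theta_m/(\eps2^mr_m^\gamma)\rfloor$ form a partition $\Q_m$ of $K$ into intervals. Each of them satisfies \eqref{eq:pieces}, and
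\[|\Q_m|\leq1+\frac{C_\gamma}{\eps a_m}\leq\frac{2C_\gamma}{\eps a_m}.\]
Thus $\sum_{m\in\mathcal M}1/|\Q_m|\geq16$, and Lemma \ref{lem:select} provides the sets $K_m$.

\medskip
\noindent\textbf{Step 2.} We now assign times. Given $\tau$ and $N$, choose $M\geq3$ with $2^{M-2}\geq N$. Choose $\eps\in(0,1]$ so small that
\[\eps':=\max\big(\eps,(8\eps)^{1/\gamma}\big)\leq\min\big(D,\tau/F(N)\big).\]
Take the sets $K_m$ from Step 1, and shrink them so that they are disjoint and still cover $K$. Let $\theta_m:K_m\to[0,2\eps2^mr_m^\gamma]$ be an $\eps r_m$-clock. For $x\in K_m$, define
\[n(x)=2^m+N\Big\lfloor\frac{\theta_m(x)}{4\eps Nr_m^\gamma}\Big\rfloor\in\big[2^m,\tfrac32\,2^m\big].\]
Let $n_1<\dots<n_q$ be the values taken by $n$, and put $\Gamma_j=\{x\in K:n(x)=n_j\}$. Clearly $n_1\geq N$.

First let $x,y$ belong to the same $K_m$, and put $k=\max(N,|n(x)-n(y)|)$. Then
\[|\theta_m(x)-\theta_m(y)|\leq8\eps kr_m^\gamma\leq8\eps\big(F(k)r_m\big)^\gamma.\]
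Since $\theta_m$ is an $\eps r_m$-clock and $F\geq1$,
\[\varrho(x,y)\leq\eps'F(k)r_m\leq\frac{\eps'F(k)}{F(\max(n(x),n(y)))}.\]
If $n(x)=n(y)$, then $k=N$ and we obtain \eqref{eq:S1}. Otherwise $|n(x)-n(y)|=k\geq N$, and we obtain \eqref{eq:S2}.

Now let $x\in K_m$ and $y\in K_{m'}$, with $m<m'$. Then $n(y)-n(x)\geq2^{m'-2}\geq N$. Since $m'$ is good,
\[D\,\frac{F(n(y)-n(x))}{F(n(y))}\geq D\,\frac{F(2^{m'-2})}{F(2^{m'+1})}\geq16^{-1/\gamma}D\geq\diam K.\]
So \eqref{eq:S2} holds in this case too, and we have a $(\tau,N)$-schedule.\qed

\section{Open problems}\label{sec:open}

Theorem \ref{thm:char} is a complete answer for the criterion itself. For the particular family \eqref{eq:W}, Theorem \ref{thm:shifts}(1) identifies the critical exponent of every compact set. We have decided the critical case for self-similar sets, carpets and Cantor dusts, but not for all sets. The difficulty is that \eqref{eq:diff} then controls only decreases of the coordinates, and only with a fixed constant.

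\begin{problem}
Describe geometrically the compact sets $\Lambda\subset(0,+\infty)^d$ with $\dcs\Lambda=1/\alpha$ on which the shifts of exponent $\alpha$ have a common hypercyclic vector. Is this class invariant under bi-Lipschitz maps?
\end{problem}

Let $\Lambda$ be a self-affine set whose box dimension exists. By Theorem \ref{thm:test} and Proposition \ref{prop:affine}, the shifts have a common hypercyclic vector when $\alpha\dim_B\Lambda<1$, and none when $\alpha\dim_B\Lambda>1$.

\begin{problem}
Which self-affine sets $\Lambda$ are $\gamma$-thin for $\gamma=\dim_B\Lambda$?
\end{problem}

\end{document}
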